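\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Short proofs of nonexistence results on $(m,n)$-generalized bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung and Wang proved that no $(m,3)$-generalized bent function exists when $m$ is odd or $m\equiv 2\pmod 4$. We give a short, self-contained proof of this theorem. It works in a finite field of characteristic $2$, treats all such $m$ at once, and needs no structure theory of vanishing sums of roots of unity. We also give short proofs of their two nonexistence theorems for general $n$.
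\end{abstract}

\section{Introduction}\label{sec-intro}

For integers $m\ge 2$ and $n\ge 1$, put $\zeta_m=e^{2\pi\sqrt{-1}/m}$. The Fourier transform of a function $f:\Z_2^n\to\Z_m$ is
\[
F(y):=\sum_{x\in\Z_2^n}\zeta_m^{f(x)}(-1)^{x\cdot y},\qquad y\in\Z_2^n,
\]
and $f$ is an {\em $(m,n)$-generalized bent function} (GBF) if $|F(y)|^2=2^n$ for every $y$. The case $m=2$ is that of the bent functions of Rothaus~\cite{Rothaus76}. Larger values of $m$ arise in Schmidt's work on codes for CDMA~\cite{Schmidt09}. Constructions are known when $4\mid m$, and when $m$ and $n$ are both even (see~\cite{LFF17}). This leaves two families of parameters:
\begin{itemize}
\item[(i)] odd $m$, with $n$ arbitrary;
\item[(ii)] $m\equiv 2\pmod 4$, with $n$ odd.
\end{itemize}
Throughout the paper we assume that $4\nmid m$, and we write $m'$ for the odd part of $m$.

Liu, Feng and Feng~\cite{LFF17} excluded many parameters in both families. Leung and Wang~\cite{LW19} improved on these results and settled the case $n=3$ completely: {\em there is no $(m,3)$-GBF with $4\nmid m$}. Their proof rests on the results of Conway and Jones~\cite{CJ76} and of Lam and Leung~\cite{LL00} on minimal vanishing sums. It first reduces to $m=2\cdot3^a5^b7^c$, then lists the possible shapes of the autocorrelation sums, and finally goes through cases according to the number of odd values of $f$. We know of no other proof in the literature.

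The proof given here needs none of these steps. We show that every $F(y)$ is divisible by $2$. Modulo a prime above $2$, the functions $F/2$ and $\overline F/2$ are affine, and for $n=3$ their product is zero. This forces some $F(y)$ to be an integer combination of just two roots of unity, which is incompatible with $|F(y)|^2=8$. The comparison of Fourier coefficients at primes above $2$ is an established technique, used by Ikeda~\cite{Ikeda99} and in the element partition method (see~\cite{YD26a}). Recently Ying and Deng~\cite{YD26b} used it to exclude generalized bent functions from $\Z_k$ to $\Z_m$ for $k\equiv2\pmod 4$ and $4\nmid m$.

Section~\ref{sec-pre} collects the tools. In Section~\ref{sec-main} we reprove the two theorems of~\cite{LW19} for general $n$. The theorem for $n=3$ is proved in Section~\ref{sec-n3}, which does not depend on Section~\ref{sec-main}.

\section{Tools and auxiliary lemmas}\label{sec-pre}

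We fix the notation $G=\Z_2^n$, $R=\Z[\zeta_{m'}]$ and $b(x)=\zeta_m^{f(x)}$. Since $4\nmid m$, each $b(x)$ is, up to sign, an $m'$-th root of unity. In particular, it is a unit of $R$.

\subsection{The group ring equation}

Let $e_x$, $x\in G$, be the standard basis of the group ring $R[G]$, so that $e_xe_{x'}=e_{x+x'}$. Put
\[
B=\sum_{x\in G}b(x)e_x,\qquad \overline B=\sum_{x\in G}\overline{b(x)}e_x .
\]
The following is standard (see~\cite{LFF17,LW19}).

\begin{proposition}\label{prop-gbf}
If $f$ is an $(m,n)$-GBF, then $B\overline B=2^n$. In particular,
\begin{equation}\label{eqn-auto}
\sum_{x\in G}b(x+a)/b(x)=0\qquad\text{for all } a\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
The character $e_x\mapsto(-1)^{x\cdot y}$ sends $B\overline B$ to $|F(y)|^2=2^n$. An element of $R[G]$ is determined by its character values, so $B\overline B=2^n$. The sum in (\ref{eqn-auto}) is the coefficient of $e_a$.
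\end{proof}

\subsection{Two arithmetic lemmas}

Choose a maximal ideal of $R$ containing $2$. Let $K$ be the residue field, which has characteristic $2$, and let $\pi:R\to K$ be the reduction map. As $m'$ is odd, $t^{m'}-1$ has no repeated factor in characteristic $2$. Hence $\F_2[t]/(t^{m'}-1)$ and its quotient $R/2R$ are products of fields, and $\pi$ is injective on the $m'$-th roots of unity. We use this in the following form.

\begin{fact}\label{fact-red}
{\rm(a)} If $S\in R$ and $S^2\in2R$, then $S\in 2R$.

{\rm(b)} If $\pi(b(x))=\pi(b(x'))$, then $b(x)=\pm b(x')$.
\end{fact}

\begin{lemma}\label{lem-even}
If $f$ is an $(m,n)$-GBF, then $F(y)\in2R$ for all $y\in G$.
\end{lemma}

\begin{proof}
Let $S=\sum_x b(x)$. In $R[G]$ we have $B^2\equiv\sum_x b(x)^2\equiv S^2\pmod 2$, because $e_x^2=1$. Therefore
\[
S^2\,\overline B\equiv B\cdot B\overline B=2^nB\equiv0\pmod 2 .
\]
The coefficients of $\overline B$ are units, so $S^2\in2R$. By Fact~\ref{fact-red}(a), $S\in2R$. Finally, $F(y)\equiv S\pmod 2$ for every $y$.
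\end{proof}

\begin{lemma}\label{lem-two}
If $\omega_1,\omega_2$ are roots of unity of odd order and $k,l\in\Z$, then $|k\omega_1+l\omega_2|^2\ne8$.
\end{lemma}

\begin{proof}
Otherwise $8=k^2+l^2+kl\theta$, where $\theta=\omega+\overline\omega$ and $\omega=\omega_1/\omega_2$. Since $8$ is not a square, $kl\ne0$. Thus the algebraic integer $\theta$ is rational, so it is an integer in $[-2,2]$. As $\omega$ has odd order, $\theta=2$ or $\theta=-1$. In both cases $8\equiv(k+l)^2\pmod3$, which is impossible.
\end{proof}

\section{Nonexistence results for general $n$}\label{sec-main}

We begin with odd $m$. The next statement is~\cite[Theorem 3.4]{LW19}.

\begin{theorem}\label{thm-odd}
Let $m$ be odd, with prime divisors $p_1<\cdots<p_s$. If there is an $(m,n)$-GBF, then $s\ge2$ and $3p_1+p_2\le2^n$.
\end{theorem}

\begin{proof}
Put $N=2^n$, and call a positive integer {\em representable} if it is a sum of primes dividing $m$, with repetitions allowed. Fix $a\ne0$, and set
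\[
u_x=b(x+a)/b(x),\qquad P(t)=\prod_{x\in G}(1-u_xt)=\sum_{j=0}^Nc_jt^j .
\]
Since $u_{x+a}=\overline{u_x}$, the polynomial $P$ is a product of factors $1-(u+\overline u)t+t^2$. So the $c_j$ are totally real algebraic integers, $c_j=c_{N-j}$, and $c_0=c_N=1$.

For $k$ coprime to $m$, let $\sigma_k$ be the automorphism $\zeta_m\mapsto\zeta_m^k$ of $\Q(\zeta_m)$. Applying it to (\ref{eqn-auto}), we see that the power sum $S_k=\sum_xu_x^k$ is zero. Hence $S_k\neq0$ only for representable $k$. By Newton's identities $jc_j=-\sum_{k=1}^jS_kc_{j-k}$ and induction, every $j\ge1$ with $c_j\ne0$ is representable. In particular $N$ is representable, and so $s\ge2$.

Suppose that $N<3p_1+p_2$. Any representation of $N$ has an even number of terms, not all equal, and therefore has exactly two terms. If $0<j<N$ and $c_j\ne0$, then $j$ and $N-j$ are both representable, so both are odd primes. In particular $c_{N/2}=0$. Comparing the coefficients of $t^N$ in
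\[
P(t)P(-t)=\prod_{x\in G}(1-u_x^2t^2)=\sum_{j=0}^N\sigma_2(c_j)t^{2j}
\]
now gives $2-\sum_{0<j<N}c_j^2=0$, that is,
\begin{equation}\label{eqn-squares}
\sum_{0<j<N/2}c_j^2=1 .
\end{equation}
Take a nonzero term $c_p^2$ of this sum, and put $q=N-p$. Some conjugate of $c_p$ has absolute value at least $1$. The corresponding conjugate of (\ref{eqn-squares}) shows that $c_p=\pm1$ and that all other terms vanish. Thus $P(t)=(1+c_pt^p)(1+c_pt^q)$. No $u_x$ equals $-1$, so $c_p=-1$. The $u_x$ are therefore precisely the $p$-th and the $q$-th roots of unity, where $p\ne q$ are primes.

As $a$ was arbitrary, every quotient of two values of $b$ has order $1$ or a prime, and at least two different primes occur. Adding a constant to $f$, we may assume $b(0)=1$. Then every value of $b$ has order $1$ or a prime, and two of the values must have different prime orders. Their quotient has composite order, a contradiction.
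\end{proof}

\begin{remark}
The step with Newton's identities recovers the weight theorem of Lam and Leung~\cite{LL00}. We believe that this argument is known, and claim no novelty for it. The formula for $P(t)P(-t)$ is Graeffe's root-squaring identity, and the last paragraph uses the idea of~\cite[Lemma 3.2]{LW19}.
\end{remark}

We turn to $m=2p^\alpha$. The following is~\cite[Theorem 3.8]{LW19}. The passage to a $\pm1$-valued function and the parity distinction are taken from that paper, and the final computation is of the kind used by Mann~\cite{Mann65} for difference sets. The rest of the original argument is replaced by one sum of squares.

\begin{theorem}\label{thm-2p}
Let $n$ be odd and $m=2p^\alpha$, where $p$ is an odd prime and $\alpha\ge1$. If there is an $(m,n)$-GBF, then $p<2^{n-3}$ or $p=2^{n-2}-1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-even}, $4$ divides $|F(0)|^2=2^n$, so $n\ge3$. Let $\varepsilon(x)=\pm1$ be the sign for which $\varepsilon(x)b(x)$ has odd order, and put
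\[
C(a)=\sum_{x\in G}\varepsilon(x)\varepsilon(x+a),\qquad W(y)=\sum_{x\in G}\varepsilon(x)(-1)^{x\cdot y}.
\]
Then $W(y)^2=\sum_aC(a)(-1)^{a\cdot y}$. Let $a\ne0$. Applying to (\ref{eqn-auto}) the homomorphism $R\to\F_p$ with $\zeta_{p^\alpha}\mapsto1$, we get $p\mid C(a)$. Also $C(a)=2^n-4k_a$, where $k_a$ counts the pairs $\{x,x+a\}$ on which $\varepsilon$ is not constant. The parity of $k_a$ is that of $|\varepsilon^{-1}(-1)|$, so it does not depend on $a$.

Assume that $p\ge2^{n-3}$. Since $p$ is an odd prime, $8p>2^n\ge|C(a)|$. If the $k_a$ are even, then $8p\mid C(a)$, so $C(a)=0$ for all $a\ne0$. This gives $W(0)^2=2^n$, which is impossible for odd $n$. Hence the $k_a$ are odd, and $C(a)=4p\chi(a)$ with $\chi(a)=\pm1$ for all $a\ne0$. Set $\chi(0)=1$. If $\chi(a)\chi(a')\chi(a+a')=-1$, then $a,a',a+a'$ are nonzero and
\[
\sum_{x\in G}\bigl(\varepsilon(x)-\chi(a)\varepsilon(x+a)-\chi(a')\varepsilon(x+a')\bigr)^2=3\cdot2^n-24p<0,
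\]
which is absurd. So $\chi$ is a character of $G$. It follows that $W(y)^2=2^n-4p+2^{n+2}p$ for one $y$, and $W(y)^2=2^n-4p$ for all others.

Write the two values of $|W|$ as $2w$ and $2v$. Then $v,w$ are integers with
\[
0\le v<w\le2^{n-1},\qquad v^2=2^{n-2}-p,\qquad (w-v)(w+v)=2^np .
\]
Both $v$ and $w$ are odd. So one of $w\pm v$ is $2$ modulo $4$, and the other is divisible by $2^{n-1}$. As $0<w-v<2^{n-1}$ and $w+v<2^n$, we must have $w+v=2^{n-1}$ and $w-v=2p$. Thus $v=2^{n-2}-p=v^2$, whence $v=1$ and $p=2^{n-2}-1$.
\end{proof}

\section{The case $n=3$}\label{sec-n3}

In this section $G=\Z_2^3$, and $a^\perp=\{y\in G:a\cdot y=0\}$. We study the reduction
\[
\beta:G\to K^*,\qquad\beta(x)=\pi(b(x)).
\]
Note that $\pi(\overline{b(x)})=\beta(x)^{-1}$. We call $a\ne0$ a {\em period} of $\beta$ if $\beta(x+a)=\beta(x)$ for all $x$.

\begin{lemma}\label{lem-key}
If $f$ is an $(m,3)$-GBF, then $\beta$ has a period or takes at most two values.
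\end{lemma}

\begin{proof}
By Lemma~\ref{lem-even}, $A(y)=F(y)/2$ lies in $R$. Reducing $F(0)=2A(0)$ and its complex conjugate gives
\begin{equation}\label{eqn-sums}
\sum_{x\in G}\beta(x)=\sum_{x\in G}\beta(x)^{-1}=0 .
\end{equation}
Define additive maps $L,L':G\to K$ by
\[
L(y)=\sum_{x\in G}(x\cdot y)\,\beta(x),\qquad L'(y)=\sum_{x\in G}(x\cdot y)\,\beta(x)^{-1}.
\]
We first observe that, for $a\neq 0$,
\begin{equation}\label{eqn-const}
\text{if $L$ vanishes on $a^\perp$, then $\beta(x)+\beta(x+a)$ is independent of $x$.}
\end{equation}
Indeed, the union of two distinct pairs $\{x,x+a\}$ and $\{x',x'+a\}$ is a coset of $y^\perp$ for some nonzero $y\in a^\perp$. By (\ref{eqn-sums}), the sum of $\beta$ over either coset of $y^\perp$ is $L(y)=0$. The same argument applies to $L'$ and $\beta^{-1}$.

Now $A(y)=A(0)-\sum_{x\cdot y=1}b(x)$ and $A(y)\overline{A(y)}=2$. Hence
\[
\bigl(\pi(A(0))+L(y)\bigr)\bigl(\pi(\overline{A(0)})+L'(y)\bigr)=0\qquad\text{for all }y\in G .
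\]
The zero sets of the two factors cover $G$, and each is empty or a coset of $\ker L$ or $\ker L'$, respectively. So either one of them is all of $G$, or they are the two cosets of a subgroup of index $2$. This gives two cases.

\medskip
\noindent{\bf Case (1)} $L=0$ or $L'=0$.

By the symmetry between $\beta$ and $\beta^{-1}$, we may assume $L=0$. By (\ref{eqn-const}), for each $a\ne0$ the element $c_a=\beta(x)+\beta(x+a)$ is independent of $x$. If $\beta$ has no period, then all $c_a$ are nonzero, so $\beta$ takes eight distinct values. At each of them, the derivative of $Q(t)=\prod_{x}(t+\beta(x))$ equals $\prod_{a\ne0}c_a$. Since $\deg Q'<8$, the polynomial $Q'$ is this nonzero constant. But $Q'(0)=Q(0)\sum_x\beta(x)^{-1}=0$ by (\ref{eqn-sums}). Thus $\beta$ has a period.

\medskip
\noindent{\bf Case (2)} $\ker L=\ker L'=a^\perp$ for some $a\ne0$.

By (\ref{eqn-const}), both $c=\beta(x)+\beta(x+a)$ and $c'=\beta(x)^{-1}+\beta(x+a)^{-1}$ are independent of $x$, and clearly $c=c'\beta(x)\beta(x+a)$. If $c=0$, then $a$ is a period. Otherwise $c'\neq0$, and every value of $\beta$ is a root of $t^2+ct+c/c'$.
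\end{proof}

We can now prove the main theorem, which is~\cite[Theorem 4.4]{LW19}.

\begin{theorem}\label{thm-n3}
If $m$ is odd or $m\equiv2\pmod4$, then no $(m,3)$-GBF exists.
\end{theorem}

\begin{proof}
Suppose that $f$ is an $(m,3)$-GBF. By Lemma~\ref{lem-two}, it suffices to find a $y$ for which $F(y)$ is an integer combination of at most two values of $b$. We apply Lemma~\ref{lem-key}.

If $\beta$ takes at most two values, then by Fact~\ref{fact-red}(b) so does $b$, up to sign. In this case $y=0$ will do.

If $\beta$ has a period $a$, then Fact~\ref{fact-red}(b) gives $b(x+a)=\eta_xb(x)$, with one sign $\eta_x=\pm1$ for each of the four pairs $\{x,x+a\}$. Choose a sign $\eta$ that occurs for at most two pairs, and choose $y$ with $(-1)^{a\cdot y}=\eta$. The pair $\{x,x+a\}$ contributes
\[
(-1)^{x\cdot y}(1+\eta\eta_x)\,b(x)
\]
to $F(y)$, and this is zero unless $\eta_x=\eta$. So at most two pairs contribute, as required.
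\end{proof}

\end{document}
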